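# A short proof of Tao's spherically averaged endpoint Strichartz estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tao's $L^2_tL^\infty_rL^2_\theta$ estimates for the Schrödinger equation in the plane. For data with zero mean on every circle about the origin, the propagator between two dyadic annuli is integrable in time, and the estimate follows from Young's inequality and Cauchy–Schwarz. An exact identity reduces radial data to this case. The same proof gives $L^2_tL^\infty_rL^p_\theta$ for every $p<\infty$, which is the optimal range.

## 1. Introduction

Write $U(t)=e^{it\Delta}$ on $\mathbb R^2=\mathbb C$, and give the circle the measure $d\theta/2\pi$. For $2\le p<\infty$, let $X=L^\infty_rL^p_\theta$ and $Y=L^1_rL^{p'}_\theta$, with norms

$$
\|f\|_X=\operatorname*{ess\,sup}_{r>0}\|f(re^{i\theta})\|_{L^p_\theta},\qquad
\|f\|_Y=2\pi\int_0^\infty\|f(re^{i\theta})\|_{L^{p'}_\theta}\,r\,dr .
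$$

A pair $(\tilde q,\tilde r)$ is *admissible* if $2<\tilde q\le\infty$ and $1/\tilde q+1/\tilde r=1/2$. Implicit constants depend only on $p$ and $\tilde q$.

**Theorem.** *Let $2\le p<\infty$ and let $(\tilde q,\tilde r)$ be admissible. For all Schwartz functions $f$ on $\mathbb R^2$ and $F$ on $\mathbb R\times\mathbb R^2$,*

$$\|U(t)f\|_{L^2_tX}\lesssim\|f\|_2,\tag{1}$$

$$\Big\|\int U(-s)F(s)\,ds\Big\|_2\lesssim\|F\|_{L^2_tY},\tag{2}$$

$$\Big\|\int_{s<t}U(t-s)F(s)\,ds\Big\|_{L^2_tX}\lesssim\|F\|_{L^{\tilde q'}_tL^{\tilde r'}_x}.\tag{3}$$

The estimates extend to general data by density. The case $p=2$ is the main theorem of Tao [12]. For radial functions, $X$ and $Y$ reduce to $L^\infty$ and $L^1$.

### Previous results

Montgomery-Smith [9] showed that (1) fails for $p=\infty$. The radial case was proved independently of [12] by Stefanov [10].

Tao's proof reduces (1) to a maximal multiplier estimate for the Bessel function $J_n(\lambda)$, uniform in $n$. It treats three regimes by three different methods:

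- for $\lambda\ll n$, nonstationary phase and the maximal function;
- for $\lambda\sim n$, Sobolev embedding and turning-point bounds for $J_n$ and $J_n'$;
- for $\lambda\gg n$, a dyadic decomposition, Bessel asymptotics, and an oscillatory integral estimate for a linearized $TT^*$ kernel.

Chen [1] extended the estimate to inverse-square potentials. For a fixed nonzero angular mode, Gustafson, Nakanishi and Tsai [4, §10] proved a stronger, double endpoint estimate. That estimate is false for the radial mode [12].

Tao remarked that $L^2_\theta$ can be improved to $H^s_\theta$ for some $s>0$, and hence to $L^p_\theta$ for some $p>2$. He left the best $p$ open. Guo, Li, Nakanishi and Yan [3] gave another proof of (1) that yields every $s<1/7$, hence $p<14/5$. It decomposes in both radius and frequency, and imports earlier estimates for localized Bessel operators. Machihara, Nakamura, Nakanishi and Ozawa [8, Theorem 5.1] showed that $s\le1/3$ is necessary, so this route cannot pass $p=6$.

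### What is new

The main contribution is the proof. It needs one oscillatory integral estimate, the elementary bound $|J_n(\lambda)|\lesssim|\lambda|^{-1/3}$. It uses no frequency decomposition, no Bessel asymptotics, and no comparison of $\lambda$ with $n$. All nonzero angular modes are treated together, and the radial mode is deduced from the mode $n=2$.

To my knowledge, the full range $p<\infty$ is also new. It answers Tao's question and costs one line of interpolation. A reader interested only in Tao's theorem can take $p=2$ and $\delta=1/3$ throughout. Section 3, which is not needed for the Theorem, shows that the argument also gives $s=1/6$.

### Tools and credits

Besides Plancherel's theorem and the standard inequalities of Hölder (with its converse), Young, Riesz–Thorin and Hardy–Littlewood–Sobolev, we use two textbook facts [11].

- **Van der Corput's lemma.** If $\Phi$ is smooth and real, and $|\Phi''|\ge\mu>0$ on an interval $I$, then $|\int_Ie^{i\Phi}|\le C\mu^{-1/2}$ with $C$ absolute.
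- **The maximal theorem.** The Hardy–Littlewood operator $M$ is bounded on $L^2(\mathbb R)$. If $|\kappa(s)|\lesssim(1+s^2)^{-1}$, then $\sup_{a>0}|\int\kappa(s)h(t-as)\,ds|\lesssim Mh(t)$.

The use of dyadic annuli and of the better dispersion of nonzero modes is in the spirit of [4]. Localizing a bilinear form in time comes from Keel and Tao [7]. Making a single near/far cut for each pair of dyadic levels is a device of Hadama and Toyoshima [6] and Hadama [5]. The even extension of the multiplier and the maximal function in time, used in Step 3, occur in [12]. Step 4 is the argument of Christ and Kiselev [2], which we give in full.

## 2. Proof of the Theorem

The usual dispersive bound $|t|^{-1}$ just fails to be integrable, both at $0$ and at $\infty$. Angular averaging repairs it at $0$, and a mean-zero condition repairs it at $\infty$.

Let $Pf(x)$ be the mean of $f$ over the circle $\{|y|=|x|\}$. Then $P$ is an orthogonal projection on $L^2$, is a contraction on $Y$, and commutes with $U(t)$ and with the Fourier transform. Put

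$$\Omega_k=\{2^k\le|x|<2^{k+1}\}\quad(k\in\mathbb Z),\qquad SF=\int U(-s)F(s)\,ds .$$

### Step 1. Dispersion between two annuli

On the circle, consider the operator

$$A_\lambda h(\theta)=\frac1{2\pi}\int_0^{2\pi}e^{i\lambda\cos(\theta-\phi)}h(\phi)\,d\phi,\qquad\lambda\in\mathbb R\setminus\{0\}.$$

Its eigenvalue on $e^{in\theta}$ is

$$i^nJ_n(\lambda)=\frac1{2\pi}\int_0^{2\pi}e^{i(\lambda\cos\alpha+n\alpha)}\,d\alpha=O(|\lambda|^{-1/3}),\quad\text{uniformly in }n.\tag{4}$$

Indeed, the set where $|\cos\alpha|<|\lambda|^{-1/3}$ has measure $O(|\lambda|^{-1/3})$. Its complement consists of at most three intervals. On these the second derivative of the phase has size at least $|\lambda|^{2/3}$, so van der Corput's lemma applies.

Thus $\|A_\lambda\|_{2\to2}\lesssim|\lambda|^{-1/3}$. Interpolating with $\|A_\lambda\|_{1\to\infty}\le1$ gives $\|A_\lambda\|_{p'\to p}\lesssim|\lambda|^{-\delta}$, where $\delta=2/(3p)$.

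If $h$ has mean zero, we may subtract $1$ from the kernel, which gives $\|A_\lambda h\|_\infty\le|\lambda|\,\|h\|_1$. So for mean-zero $h$,

$$\|A_\lambda h\|_p\lesssim\min(|\lambda|,|\lambda|^{-1})^\delta\,\|h\|_{p'}.$$

In polar coordinates, the formula $U(t)f(x)=(4\pi it)^{-1}\int e^{i|x-y|^2/(4t)}f(y)\,dy$ reads

$$U(t)f(re^{i\theta})=\frac1{2it}\int_0^\infty e^{i(r^2+\rho^2)/(4t)}\,A_{-r\rho/(2t)}\big[f(\rho e^{i\,\cdot})\big](\theta)\,\rho\,d\rho .$$

Let $f,g\in L^2$ be supported in $\Omega_j,\Omega_k$ respectively, with $Pf=0$. On these supports $r\rho\sim2^{j+k}$, so Hölder's inequality in $\theta$ gives

$$|\langle U(t)f,g\rangle|\lesssim w_{2^{j+k}}(t)\,\|f\|_Y\|g\|_Y,\qquad w_a(t):=\frac1{|t|}\min\Big(\frac{|t|}a,\frac a{|t|}\Big)^\delta .\tag{5}$$

The weight $w_a$ is integrable. More precisely, for all $a,L>0$,

$$\int_{|t|\le L}w_a\lesssim\min(1,L/a)^\delta,\qquad\int_{|t|\ge L}w_a\lesssim(a/L)^\delta.\tag{6}$$

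### Step 2. Estimate (1) for all $f\in L^2$ with $Pf=0$

Let $F$ be bounded, measurable and compactly supported in $\mathbb R\times(\mathbb R^2\setminus\{0\})$, with $PF(t)=0$ for all $t$. For an interval $I$, put

$$\varphi_k(t)=\|1_{\Omega_k}F(t)\|_Y,\qquad v_k^I=\int_IU(-s)\big[1_{\Omega_k}F(s)\big]\,ds,\qquad v_k=v_k^{\mathbb R}.$$

Then $SF=\sum_kv_k$, a finite sum. Multiplication by $1_{\Omega_k}$ preserves the mean-zero condition, so (5) gives

$$|\langle v_j^I,v_k^J\rangle|\lesssim\int_J\int_Iw_{2^{j+k}}(t-s)\,\varphi_j(s)\varphi_k(t)\,ds\,dt.\tag{7}$$

First take $j=k$ and $I=J$. Young's inequality and (6) give

$$\|v_k^I\|_2\lesssim\min(1,|I|/4^k)^{\delta/2}\,\|\varphi_k\|_{L^2(I)}.\tag{8}$$

Now let $j\le k$. Tile $\mathbb R$ by intervals of length $L$, and write $\langle v_j,v_k\rangle=\sum_{I,J}\langle v_j^I,v_k^J\rangle$, summing over pairs of tiles.

*Equal or adjacent tiles.* By (8) and Cauchy–Schwarz, these pairs contribute at most

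$$\sum\|v_j^I\|_2\|v_k^J\|_2\lesssim(L/4^k)^{\delta/2}\sum\|\varphi_j\|_{L^2(I)}\|\varphi_k\|_{L^2(J)}\le3(L/4^k)^{\delta/2}\|\varphi_j\|_2\|\varphi_k\|_2 .$$

*All other pairs.* Here $|t-s|\ge L$. By (7), Young's inequality and (6), their total contribution is

$$\lesssim(2^{j+k}/L)^\delta\,\|\varphi_j\|_2\|\varphi_k\|_2 .$$

Choose $L$ to be the geometric mean of $2^{j+k}$ and $4^k$, so that $L/4^k=2^{j+k}/L=2^{-(k-j)/2}$. We obtain

$$|\langle v_j,v_k\rangle|\lesssim2^{-\delta|j-k|/4}\,\|\varphi_j\|_2\|\varphi_k\|_2,$$

and by symmetry this holds for all $j,k$. Summing,

$$\|SF\|_2^2\lesssim\sum_k\|\varphi_k\|_2^2\le\Big\|\sum_k\varphi_k\Big\|_2^2=\|F\|_{L^2_tY}^2.\tag{9}$$

Finally, let $f\in L^2$ with $Pf=0$. Let $G$ be any bounded measurable function with compact support in $\mathbb R\times(\mathbb R^2\setminus\{0\})$. Applying (9) to $F=G-PG$ gives

$$\Big|\int\langle U(t)f,G(t)\rangle\,dt\Big|=|\langle f,S(G-PG)\rangle|\lesssim\|f\|_2\|G\|_{L^2_tY}.$$

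By the converse of Hölder's inequality, (1) holds for $f$.

### Step 3. Estimate (1) for radial $f$

We use the following form of a classical Bessel integral:

$$b(\tau):=J_0(\sqrt\tau)+J_2(\sqrt\tau)=\int_{\mathbb R}\kappa(s)e^{is\tau}\,ds\quad(\tau\ge0),\qquad\kappa(s)=\frac4\pi\Big(1-\cos\frac1{4s}\Big).\tag{10}$$

Note that $0\le\kappa(s)\lesssim(1+s^2)^{-1}$.

To verify (10), add the power series of $J_0$ and $J_2$ and integrate term by term:

$$b(\tau)=\sum_{m\ge0}\frac{(-\tau/4)^m}{m!\,(m+1)!},\qquad\int_0^\infty e^{-z\tau}b(\tau)\,d\tau=4\big(1-e^{-1/(4z)}\big)\quad(\operatorname{Re}z>0).$$

Hence $e^{-\varepsilon|\tau|}b(|\tau|)$ has Fourier transform $8\operatorname{Re}\big(1-e^{-1/(4(\varepsilon+is))}\big)$. As $\varepsilon\downarrow0$, these two functions converge boundedly almost everywhere, and so as tempered distributions, to $b(|\tau|)$ and $2\pi\kappa(s)$. Fourier inversion gives (10).

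Now let $f$ be radial and Schwartz, and write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx=g(|\xi|^2)$. For $n=0,2$, define $f_n$ by

$$\hat f_n(\rho e^{i\phi})=e^{in\phi}g(\rho^2).$$

Then $f_0=f$, $\|f_2\|_2=\|f\|_2$ and $Pf_2=0$. By Fourier inversion, the integral formula in (4), and the substitution $\tau=\rho^2$,

$$U(t)f_n(re^{i\theta})=i^ne^{in\theta}u_n(t,r),\qquad u_n(t,r)=\frac1{4\pi}\int_0^\infty e^{-it\tau}J_n(r\sqrt\tau)\,g(\tau)\,d\tau .$$

Let $h(t)=u_0(t,0)=\frac1{4\pi}\int_0^\infty e^{-it\tau}g(\tau)\,d\tau$. Plancherel's theorem gives $\|h\|_2^2=\frac12\|f\|_2^2$. By (10) and Fubini's theorem,

$$u_0(t,r)+u_2(t,r)=\int_{\mathbb R}\kappa(s)\,h(t-r^2s)\,ds .$$

Therefore

$$\|U(t)f\|_X\le\|U(t)f_2\|_X+C\,Mh(t).$$

Step 2 and the maximal theorem now give (1) for radial $f$. Writing a general Schwartz function as $Pf+(f-Pf)$ completes the proof of (1).

### Step 4. The dual and retarded estimates

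Estimate (2) follows from (1), because $|\langle SF,f\rangle|\le\|F\|_{L^2_tY}\|U(t)f\|_{L^2_tX}$.

For (3), put $\sigma=\tilde q'\in[1,2)$. We need the classical non-endpoint estimate

$$\|SF\|_2\lesssim\|F\|_{L^\sigma_tL^{\tilde r'}_x}.\tag{11}$$

For $\tilde q=\infty$ this is Minkowski's inequality. Otherwise, interpolation gives $\|U(t)\|_{\tilde r'\to\tilde r}\lesssim|t|^{-2/\tilde q}$. Then

$$\|SF\|_2^2\lesssim\iint|t-s|^{-2/\tilde q}\,\|F(s)\|_{\tilde r'}\|F(t)\|_{\tilde r'}\,ds\,dt,$$

and the Hardy–Littlewood–Sobolev inequality gives (11).

Normalize $F$ so that $\|F(s)\|_{\tilde r'}^\sigma\,ds$ is a probability measure. Bisect $\mathbb R$ repeatedly into intervals of equal mass. Generation $m\ge0$ is a partition $\mathcal D_m$ into $2^m$ intervals $I$ of mass $2^{-m}$, each with a left half $I^-$ and a right half $I^+$.

Fix $t$. The intervals $I^-$ with $t\in I^+$ are disjoint subsets of $(-\infty,t)$. They cover it except for points that lie in the same interval as $t$ in every generation. Those points form a set of mass zero, on which $F(s)=0$ for almost every $s$. Hence

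$$\int_{s<t}U(t-s)F(s)\,ds=\sum_{m\ge0}\ \sum_{I\in\mathcal D_m}1_{I^+}(t)\,U(t)S(1_{I^-}F).$$

The series converges absolutely in $L^2(\mathbb R^2)$, since $F\in L^1_tL^2_x$.

For fixed $m$, the intervals $I^+$ are disjoint. By (1) and (11), the $m$-th term therefore has $L^2_tX$ norm

$$\lesssim\big(2^m\cdot2^{-2m/\sigma}\big)^{1/2}=2^{-m(1/\sigma-1/2)}.$$

This is summable because $\sigma<2$, which proves (3). ∎

## 3. A by-product: one sixth of an angular derivative

**Proposition.** *For $f\in L^2(\mathbb R^2)$,*

$$\|(1-\partial_\theta^2)^{1/12}U(t)f\|_{L^2_tL^\infty_rL^2_\theta}\lesssim\|f\|_2 .$$

*Proof.* Take $p=2$ and $\delta=1/3$. Let $P_n$ be the projection onto the angular mode $e^{in\theta}$, which is a contraction on $Y$. For $n\ne0$, the recurrence $2nJ_n(\lambda)=\lambda\big(J_{n-1}(\lambda)+J_{n+1}(\lambda)\big)$ and (4) give

$$|J_n(\lambda)|\lesssim|\lambda|^{-1/3}\min(1,|\lambda/n|)\le|n|^{-1/3}\min(|\lambda/n|,|n/\lambda|)^{1/3}.$$

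So on the range of $P_n$, estimate (5) holds with $|n|^{-1/3}w_{2^{j+k}/|n|}$ in place of $w_{2^{j+k}}$.

Repeat Step 2 with $P_n$ in place of $1-P$, and with the time scales $4^k$, $2^{j+k}$ and $L$ all divided by $|n|$. Their ratios are unchanged, so (9) gains the factor $|n|^{-1/3}$. Together with (1) for $n=0$, this gives

$$(1+n^2)^{1/6}\,\|U(t)P_nf\|_{L^2_tL^\infty_x}^2\lesssim\|P_nf\|_2^2\qquad(n\in\mathbb Z).$$

Sum over $n$, using Parseval's identity in $\theta$ and $\sup_r\sum_n\le\sum_n\sup_r$. ∎

## References

1. I-K. Chen, *Spherical averaged endpoint Strichartz estimates for the two-dimensional Schrödinger equations with inverse square potential*, arXiv:0811.3686.
2. M. Christ and A. Kiselev, *Maximal functions associated to filtrations*, J. Funct. Anal. 179 (2001), 409–425.
3. Z. Guo, J. Li, K. Nakanishi and L. Yan, *On the boundary Strichartz estimates for wave and Schrödinger equations*, arXiv:1805.01180.
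4. S. Gustafson, K. Nakanishi and T.-P. Tsai, *Asymptotic stability, concentration, and oscillation in harmonic map heat-flow, Landau–Lifshitz, and Schrödinger maps on $\mathbb R^2$*, Comm. Math. Phys. 300 (2010), 205–242; arXiv:0904.0461.
5. S. Hadama, *An alternative proof of the Keel–Tao endpoint Strichartz estimates*, arXiv:2610.40434.
6. S. Hadama and S. Toyoshima, *Endpoint orthonormal Strichartz estimates*, arXiv:2608.21823.
7. M. Keel and T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998), 955–980.
8. S. Machihara, M. Nakamura, K. Nakanishi and T. Ozawa, *Endpoint Strichartz estimates and global solutions for the nonlinear Dirac equation*, J. Funct. Anal. 219 (2005), 1–20.
9. S. J. Montgomery-Smith, *Time decay for the bounded mean oscillation of solutions of the Schrödinger and wave equations*, Duke Math. J. 91 (1998), 393–408.
10. A. Stefanov, *Strichartz estimates for the Schrödinger equation with radial data*, Proc. Amer. Math. Soc. 129 (2001), 1395–1401.
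11. E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993, Chapters I, II and VIII.
12. T. Tao, *Spherically averaged endpoint Strichartz estimates for the two-dimensional Schrödinger equation*, Comm. Partial Differential Equations 25 (2000), 1471–1485; arXiv:math/9811168.
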